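\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Well-posedness without a core for reversible spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, in every dimension, translation invariant reversible spin systems with continuous flip rates arbitrarily close to one, for which the martingale problem is well posed from every configuration but the local functions are not a core. Such rates are dense among the positive translation invariant rates that are reversible for the uniform product measure. Their forward Kolmogorov equation has a unique probability solution for every initial law, and infinitely many signed solutions. Without translation invariance, we obtain a well-posed reversible system whose generator on local functions is $L^p$-unique only for $p=1$. In particular, it is not essentially self-adjoint.
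\end{abstract}

\section{Introduction}
This paper deals with spin systems on $X=\{-1,1\}^{\Z^d}$, $d\ge1$, that is, with Markov processes described by a pregenerator
\begin{equation}\label{L}
L_cf(\eta)=\sum_{x\in\Z^d}c_x(\eta)\big(f(\eta^x)-f(\eta)\big),\qquad f\in\D .
\end{equation}
Here $\D$ is the space of functions of finitely many spins, and $\eta^x$ is $\eta$ with the spin at $x$ reversed. The flip rates $c_x$ are continuous, uniformly bounded and uniformly positive, and $c_x$ does not depend on $\eta_x$. The last condition is detailed balance for the uniform product measure $\pi$, so these systems are the stochastic Ising models at infinite temperature. There are two standard ways of saying that the rates determine the dynamics:
\begin{gather}
\text{the martingale problem for $(L_c,\D)$ has exactly one solution from every $\eta\in X$,}\label{MP}\tag{MP}\\
\text{the closure of $(L_c,\D)$ in $C(X)$ generates a Markov semigroup.}\label{Core}\tag{Core}
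\end{gather}
Both can be read off the forward Kolmogorov equation
\begin{equation}\label{FKE}\tag{FKE}
\partial_t\mu_t=L_c^*\mu_t .
\end{equation}
By the superposition principle (\cite[Section 4.9]{EK}, \cite{Ku}), each probability solution of \eqref{FKE} is the curve of marginals of a solution of the martingale problem. Hence \eqref{MP} is uniqueness for \eqref{FKE} among probability measures. By the Hille--Yosida and Hahn--Banach theorems, \eqref{Core} is uniqueness among signed measures. In particular, \eqref{Core} implies \eqref{MP}. We answer two questions about the converse. Does \eqref{MP} imply \eqref{Core} for reversible systems, at least for translation invariant ones close to independent flips? And does \eqref{MP} imply the weaker property that $(L_c,\D)$ is essentially self-adjoint in $L^2(\pi)$?

Both answers are negative. Theorem \ref{thm1} shows that all translation invariant rates of the above type can be approximated uniformly by translation invariant rates which satisfy \eqref{MP} and violate \eqref{Core}. The obstruction is a nonconstant function $h\in L^1(\pi)$ with
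\begin{equation}\label{H}\tag{H}
\int h\,L_cf\,d\pi=0\qquad\text{for all }f\in\D,
\end{equation}
although the process has a spectral gap. Theorem \ref{thm2} shows that, for rates which are not required to be translation invariant, $h$ can be chosen with $\int\Phi(|h|)d\pi<\infty$ for any prescribed nondecreasing function $\Phi$. This is optimal, because bounded solutions of \eqref{H} are constant for the systems we construct. It follows that $\D$ can be a core in $L^1(\pi)$ and in no $L^p(\pi)$ with $p>1$.

\medskip
We now describe earlier work. Liggett \cite{Li72} proved \eqref{Core} under a summability condition on the dependence of the rates on distant spins; see \cite[Chapter I]{Li} for an account and \cite{GG76} for other sufficient conditions. Holley and Stroock \cite{HS} introduced the martingale problem for spin systems. They proved that it has a solution whenever the rates are continuous, and that the solution need not be unique. Gray studied the uniqueness problem further \cite{Gr78} and gave translation invariant examples of non-uniqueness \cite{Gr80}.

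The closest result to ours is due to Gray and Griffeath \cite{GG77}. They found a proximity process which is uniquely determined by its rates, but whose generator is not the closure of the pregenerator. So for general spin systems the gap between uniqueness and \eqref{Core} has been known since 1977, and we do not claim it as new. Their argument uses the dual of a proximity process. Such processes are attractive, whereas attractive rates in our class cannot depend on the configuration at all. To the best of our knowledge, the two questions above have remained open for reversible spin systems. For diffusion operators, the relations between different notions of uniqueness are the subject of \cite{Eb}. The contrast between positive and signed solutions also appears for the continuity equation, see \cite{AB,BG}.

We build the rates and $h$ together by convex integration. At each stage the residual in \eqref{H} is cancelled by the product of a perturbation of the rates and a perturbation of $h$, both oscillating and concentrated. This pattern is taken from the work of Modena and Sz\'ekelyhidi \cite{MS} on the transport equation. Amplifying a small change of the rates by means of ever larger blocks of spins is in the spirit of Gray's examples. Two further ingredients are needed here. The first is a norm for the residual which is small on functions spread over many spins. The second is a family of \emph{markers}. These are events which every probability solution avoids most of the time, whatever the rates within given bounds, but on which the signed measure $h\pi$ can concentrate. The markers give \eqref{MP}, and they also let us add up all translates of a perturbation.

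\medskip
Section 2 fixes notation and gives a criterion for \eqref{MP}. Section 3 contains the perturbation lemma, Theorem \ref{thm1} and its consequences. Section 4 treats uniqueness in $L^p(\pi)$ and proves Theorem \ref{thm2}.

\section{Notation and Preliminaries}
\subsection*{Notation}
We write $\mu(f)=\int f\,d\mu$, and denote the supremum norm by $\|\cdot\|$ and the norm of $L^p(\pi)$ by $\|\cdot\|_p$. On $\Z^d$ we use the maximum norm $|\cdot|$, and $\mathbf e_1$ is the first unit vector. For a finite set $\Lambda\subset\Z^d$, let $\D_\Lambda$ be the space of functions of $(\eta_y)_{y\in\Lambda}$, and let $\chi_\Lambda(\eta)=\prod_{y\in\Lambda}\eta_y$. We fix an enumeration $f_1,f_2,\dots$ of all functions $\chi_\Lambda$. They span $\D$, which is dense in $C(X)$. We set
\[
\nabla_xf(\eta)=f(\eta^x)-f(\eta),\qquad \tn f=\sum_x\|\nabla_xf\|,\qquad \tau_zf(\eta)=f\big((\eta_{y+z})_y\big).
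\]
A function $f$ is \emph{$x$-even} if $f(\eta^x)=f(\eta)$, and \emph{$x$-odd} if $f(\eta^x)=-f(\eta)$. Every $\nabla_xf$ is $x$-odd. For $x$-odd $J$, the invariance of $\pi$ under $\eta\mapsto\eta^x$ gives
\begin{equation}\label{ibp}
\pi(Jf)=-\tfrac12\,\pi(J\,\nabla_xf).
\end{equation}

An \emph{even family} is a family $c=(c_x)_{x\in\Z^d}$ of continuous functions such that $c_x$ is $x$-even and $\|c\|:=\sup_x\|c_x\|<\infty$. It is \emph{translation invariant} if $c_x=\tau_xc_0$ for all $x$. It has \emph{finite range} if, for some $r$, each $c_x$ depends only on spins within distance $r$ of $x$. By \emph{rates} we mean an even family with $\inf_{x,\eta}c_x(\eta)>0$. For any even family, \eqref{L} defines $L_cf\in C(X)$ for all $f\in C(X)$ with $\tn f<\infty$. By \eqref{ibp}, $L_c$ is symmetric:
\begin{equation}\label{sym}
\pi(g\,L_cf)=-\tfrac12\sum_x\pi(c_x\,\nabla_xf\,\nabla_xg),\qquad f,g\in\D .
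\end{equation}

\subsection*{Basic properties of spin systems}
\begin{dfn}
Let $c$ be rates.
\begin{enumerate}
\item[(i)] A \emph{signed solution} of \eqref{FKE} on $[0,T]$ is a weakly continuous curve of finite signed measures on $X$ with
\begin{equation}\label{weak}
\mu_t(f)=\mu_0(f)+\int_0^t\mu_s(L_cf)\,ds,\qquad f\in\D,\ t\le T.
\end{equation}
It is a \emph{probability solution} if all $\mu_t$ are probability measures.
\item[(ii)] A \emph{solution of the martingale problem} is the law of a c\`adl\`ag process $(\eta_t)_{t\ge0}$ in $X$ for which $f(\eta_t)-\int_0^tL_cf(\eta_s)ds$ is a martingale for every $f\in\D$.
\item[(iii)] A function $h\in L^1(\pi)$ is \emph{harmonic} if it satisfies \eqref{H}.
\end{enumerate}
\end{dfn}
The marginals of a solution of the martingale problem form a probability solution. Equation \eqref{weak} extends to every $f\in C(X)$ with $\tn f<\infty$. Indeed, the conditional expectations $f^{(m)}$ of $f$ under $\pi$ given the spins in $[-m,m]^d$ satisfy $f^{(m)}\to f$ and $\nabla_xf^{(m)}\to\nabla_xf$ uniformly, and $\|\nabla_xf^{(m)}\|\le\|\nabla_xf\|$. Hence $L_cf^{(m)}\to L_cf$ uniformly.

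We use three known facts.
\begin{enumerate}
\item[(F1)] For any rates and any $\eta\in X$, the martingale problem has a solution started at $\eta$ (\cite{HS}, \cite[Section I.6]{Li}).
\item[(F2)] If any two solutions of the martingale problem with the same initial law have the same one-dimensional marginals, then any two such solutions coincide (\cite[Theorem 4.4.2]{EK}).
\item[(F3)] If $b$ are finite range rates, the closure of $(L_b,\D)$ generates a Markov semigroup $(P^b_t)$ on $C(X)$. There is a bounded positive operator $\Gamma$ on $\ell^1(\Z^d)$ such that $(\|\nabla_xP^b_tf\|)_x\le e^{t\Gamma}(\|\nabla_xf\|)_x$ coordinatewise, for $f\in\D$ (\cite[Theorem I.3.9]{Li}).
\end{enumerate}
By (F3), the \emph{sensitivity}
\[
\sigma_n(b):=\max_{k\le n}\ \sum_x\ \sup_{t\le n}\|\nabla_xP^b_tf_k\|
\]
of finite range rates is finite for each $n\ge1$. By \eqref{sym}, $P^b_t$ is symmetric in $L^2(\pi)$. If $b_x\ge a>0$ for all $x$, then \eqref{sym} and the inequality $\operatorname{Var}_\pi f\le\frac14\sum_x\|\nabla_xf\|_2^2$ give
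\begin{equation}\label{gap}
\|P^b_tf-\pi(f)\|_2\le e^{-2at}\|f\|_2 .
\end{equation}

\subsubsection*{A criterion for well-posedness}
\begin{dfn}\label{def:wa}
Rates $c$ are \emph{well approximable} if there are finite range rates $b^n$ with a common positive lower bound, and numbers $\zeta_n\to0$, such that
\begin{equation}\label{wa}
\sigma_n(b^n)\ \sup_x\int_0^T\mu_t\big(|c_x-b^n_x|\big)\,dt\le\zeta_n
\end{equation}
for all $n$, all $T\le n$ and all probability solutions $(\mu_t)_{t\le T}$ of \eqref{FKE} with rates $c$.
\end{dfn}

\begin{prop}\label{crit}
Let $c$ be well approximable. Then \eqref{MP} holds, and the solutions of the martingale problem form a Feller process with semigroup $(P_t)$. Every probability solution of \eqref{FKE} satisfies $\mu_t=\mu_0P_t$. Moreover, $P_t$ is symmetric in $L^2(\pi)$ and satisfies \eqref{gap} for some $a>0$.
\end{prop}
\begin{proof}
Let $(\mu_t)_{t\le T}$ be a probability solution. Let $t\le T\le n$ and $k\le n$, and put $b=b^n$ and $u_s=P^b_{t-s}f_k$. Since $\sum_x\sup_{s\le t}\|\nabla_xu_s\|<\infty$, the maps $s\mapsto L_cu_s$ and $s\mapsto L_bu_s$ are continuous in $C(X)$. For $s<s'\le t$,
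\[
\mu_{s'}(u_{s'})-\mu_s(u_s)=\int_s^{s'}\big(\mu_r(L_cu_{s'})-\mu_s(L_bu_r)\big)\,dr .
\]
So $s\mapsto\mu_s(u_s)$ has the continuous derivative $\sum_x\mu_s\big((c_x-b_x)\nabla_xu_s\big)$. With \eqref{wa} we obtain
\begin{equation}\label{comp}
|\mu_t(f_k)-\mu_0(P^{b^n}_tf_k)|\le\zeta_n .
\end{equation}
Apply \eqref{comp} to the marginals of the solutions given by (F1). It shows that $P^{b^n}_tf_k$ converges uniformly on $X$, locally uniformly in $t$. Since the $P^{b^n}_t$ are contractions, the same holds for every $f\in C(X)$. The limit $(P_t)$ is a Markov semigroup on $C(X)$, and it inherits symmetry and \eqref{gap}. Now \eqref{comp} gives $\mu_t=\mu_0P_t$ for every probability solution, and (F2) gives \eqref{MP}.
\end{proof}
In this situation $(P_t)$ extends to a strongly continuous contraction semigroup on $L^p(\pi)$ for $1\le p<\infty$. For $g\in L^1(\pi)$ and $f\in\D$ we have
\begin{equation}\label{sg}
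(g\pi)P_t=(P_tg)\pi,\qquad \lim_{t\to\infty}\|P_tg-\pi(g)\|_1=0,\qquad P_tf=f+\int_0^tP_sL_cf\,ds .
\end{equation}

\section{Failure of the core property for translation invariant rates}
\subsubsection*{The flux norm}
We measure the residual $L_ch$ by writing it as a discrete divergence. For $E\in\D$, let $[E]$ be the infimum of $\max_x\|J_x\|$ over all representations $E=\sum_xJ_x$ as a finite sum, with $J_x\in\D$ being $x$-odd. If there is no such representation, let $[E]=\infty$. The functional $[\,\cdot\,]$ is subadditive and absolutely homogeneous. By \eqref{ibp},
\begin{equation}\label{pair}
|\pi(Ef)|\le\tfrac12\,[E]\,\tn f,\qquad f\in\D .
\end{equation}

\begin{lem}\label{flux}
Let $B\subset\Z^d$ be finite and nonempty, and let $G\in\D$ not depend on the spins in $B$.
\begin{enumerate}
\item[(i)] If $u\in\D$ and $g_y\in\D$ is $y$-even for $y\in B$, then $\big[\sum_{y\in B}g_y\nabla_yu\big]\le\max_{y\in B}\|g_y\|\,\|\nabla_yu\|$.
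\item[(ii)] $[G\chi_B]\le\|G\|/|B|$.
\item[(iii)] If $F\in\D_B$ and $\pi(F)=0$, then $[GF]\le\frac12\|G\|\max_{y\in B}\|\nabla_yF\|$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) take $J_y=g_y\nabla_yu$, and for (ii) take $J_y=G\chi_B/|B|$, $y\in B$. For (iii), write $B=\{y_1,\dots,y_K\}$, and let $F_j$ be the conditional expectation of $F$ given $\eta_{y_1},\dots,\eta_{y_j}$. Then $F_0=0$ and $F_K=F$. The difference $F_j-F_{j-1}=-\frac12\nabla_{y_j}F_j$ is $y_j$-odd and bounded by $\frac12\|\nabla_{y_j}F\|$. Take $J_{y_j}=G(F_j-F_{j-1})$.
\end{proof}

\subsubsection*{Oscillations and markers}
For a set $B$ of $K\ge1$ sites, put
\[
\omega_B(\eta)=\sin\Big(K^{-1/2}\sum_{y\in B}\eta_y\Big).
\]
Then
\begin{equation}\label{omega}
\pi(\omega_B)=0,\qquad\|\nabla_y\omega_B\|\le2K^{-1/2},\qquad\|\nabla_y(\omega_B^2)\|\le4K^{-1/2},\qquad\pi(\omega_B^2)\ge\tfrac13 .
\end{equation}
The last bound follows from $\pi(\omega_B^2)=\frac12\big(1-\cos^K(2K^{-1/2})\big)$, since $\cos2<0$ and $0\le\cos s\le e^{-s^2/2}$ on $[0,\pi/2]$.

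Let $Q\subset\Z^d$ be a finite set containing $0$, and let $M=|Q|$. Let $N\ge1$ and $R>2\max_{q\in Q}|q|$ be integers. The sets
\[
A_q=\{q+iR\mathbf e_1:1\le i\le N\},\qquad q\in Q,
\]
are pairwise disjoint. Let $A$ be their union, and put $\xi_q=\chi_{A_q}=\tau_q\xi_0$. With $s_0=1$ and $s_q=-1$ for $q\ne0$, the \emph{marker} with parameters $(Q,N)$ is
\[
\rho=\mathbf 1\{\xi_q=s_q\text{ for all }q\in Q\}\in\D_A,\qquad\theta:=\pi(\rho)=2^{-M}.
\]
By taking $R$ large, we can make $A$ disjoint from any given finite set. We also allow $Q=\emptyset$, in which case $A=\emptyset$, $M=0$ and $\rho=\theta=1$.

\begin{lem}\label{marker}
\begin{enumerate}
\item[(i)] If $z-z'\in Q\setminus\{0\}$, then $\tau_z\rho\cdot\tau_{z'}\rho=0$.
\item[(ii)] If $G\in\D$ does not depend on the spins in $A$, then $[G(1-\rho/\theta)]\le(2^M-1)\|G\|/N$.
\item[(iii)] For $M\ge1$ and $0<\alpha\le\beta$ there is a constant $C_0=C_0(M,\alpha,\beta)$ with the following property. If $c$ are rates with $\alpha\le c_y\le\beta$ for all $y\in A+z$, then every probability solution of \eqref{FKE} on $[0,T]$ satisfies
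\[
\int_0^T\mu_t(\tau_z\rho)\,dt\le T\Big(\frac{\beta}{\alpha+\beta}\Big)^M+\frac{C_0}{N}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $\tau_{z'}\rho=1$, then $\tau_z\xi_0=\tau_{z'}\xi_{z-z'}=-1$, so $\tau_z\rho=0$.

(ii) We have $\rho/\theta=\prod_{q\in Q}(1+s_q\xi_q)$. Thus $1-\rho/\theta$ is a sum of $2^M-1$ terms $\pm\chi_{A'}$ with $A'\subset A$ and $|A'|\ge N$. Apply Lemma \ref{flux} (ii) to each term.

(iii) We may assume $z=0$. Let
\[
m_k=\binom Mk\frac{\alpha^k\beta^{M-k}}{(\alpha+\beta)^M},\qquad0\le k\le M,
\]
so that $\sum_km_k=1$ and $\beta k\,m_k=\alpha(M-k+1)\,m_{k-1}$. Define $\Delta_k\ge0$ for $0\le k<M$ by
\[
\alpha(M-k)\,m_k\,\Delta_k=m_0\sum_{j>k}m_j,
\]
and set $\Delta_{-1}=\Delta_M=0$. Then
\[
\beta k\,\Delta_{k-1}-\alpha(M-k)\,\Delta_k=m_0-\mathbf 1_{\{k=0\}},\qquad0\le k\le M .
\]
Let $\varphi(k)=\sum_{j=k}^M\Delta_j$, and let $H(\eta)$ be the number of $q\in Q$ with $\xi_q\ne s_q$. Exactly $NH$ sites lower $H$ by one when flipped, and exactly $N(M-H)$ sites raise it by one. Therefore
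\[
L_c\big(\varphi(H)\big)\le N\big(\beta H\Delta_{H-1}-\alpha(M-H)\Delta_H\big)=N(m_0-\rho).
\]
Inserting $f=\varphi(H)$ into \eqref{weak} gives the claim with $C_0=\varphi(0)$.
\end{proof}

\subsubsection*{The perturbation step}
Let $b$ be finite range rates. Let $h\in\D$ and $\delta>0$ be such that $E:=L_bh$ satisfies $[E]<\delta$. We call a finite nonempty set $\Lambda$ \emph{adapted} if $h\in\D_\Lambda$ and
\[
E=\sum_{x\in\Lambda}J_x\qquad\text{with $x$-odd }J_x\in\D_\Lambda,\quad\|J_x\|\le\delta .
\]
Adapted sets exist, and a finite set containing an adapted set is adapted. Fix an adapted set $\Lambda$, a number $\eps>0$, and a marker $\rho$ with parameters $(Q,N)$ and $A\cap\Lambda=\emptyset$. For $x\in\Lambda$, the function
\[
g_x:=\frac{\eps}{\delta}\,J_x\,\chi_\Lambda\in\D_\Lambda
\]
is $x$-even and bounded by $\eps$. We treat two cases at once:
\begin{enumerate}
\item[(T)] $\mathcal Z=\Z^d$, and $Q\supset\Lambda-\Lambda$;
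\item[(L)] $\mathcal Z=\{0\}$, with no condition on $Q$.
\end{enumerate}
Case (T) produces a translation invariant perturbation. Case (L) produces a localized one, which is used in Section 4.

\begin{lem}\label{step}
In either case there is a constant $C$ such that the following holds for every $K\ge1$. There is a set $B$ of $K$ sites, disjoint from $\Lambda\cup A$, for which
\begin{equation}\label{pert}
\gamma_x:=\sum_{z\in\mathcal Z\cap(x-\Lambda)}\tau_z\big(g_{x-z}\,\rho\,\omega_B\big),\qquad
w:=\frac{\delta}{2\eps\,\theta\,\pi(\omega_B^2)}\;\chi_\Lambda\,\rho\,\omega_B
\end{equation}
have these properties.
\begin{enumerate}
\item[(i)] $\gamma$ is an even family of finite range. It is translation invariant in case (T), and
\[
|\gamma_x|\le\eps\sum_{z\in\mathcal Z\cap(x-\Lambda)}\tau_z\rho\le\eps .
\]
\item[(ii)] $\pi(w)=0$ and $|w|\le\dfrac{3\delta}{2\eps\theta}\,\rho$. In particular, $\|w\|_1\le\dfrac{3\delta}{2\eps}$.
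\item[(iii)] $\big[L_{b+\gamma}(h+w)\big]\le(2^M-1)\dfrac{\|E\|}{N}+CK^{-1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U=\Lambda\cup A$ and $Z=U-\Lambda$, and note that $0\in Z$. Let $W$ be a finite set which contains $Z$, $U+Z$ and all sites on which the functions $b_x$, $x\in U$, depend. Choose an integer $R'>2\max_{y\in W}|y|$, and put
\[
B=\{jR'\mathbf e_1:1\le j\le K\}.
\]
Then
\begin{equation}\label{disj}
\text{the sets }B+z,\ z\in Z,\text{ are pairwise disjoint and do not meet }W.
\end{equation}
Write $\omega=\omega_B$, $v=\pi(\omega^2)$ and $w=V\omega$ with $V\in\D_U$. Since $v\ge\frac13$, $\|V\|$ is bounded uniformly in $K$. Below, implied constants do not depend on $K$.

For $u\in\Lambda$ the function $g_u\rho\omega$ is $u$-even, so $\gamma_x$ is $x$-even. Finite range, translation invariance in case (T), and the first inequality in (i) are clear from \eqref{pert}. In case (T), two distinct elements of $x-\Lambda$ differ by an element of $Q\setminus\{0\}$. So the second inequality follows from Lemma \ref{marker} (i). Assertion (ii) follows from \eqref{omega} and the independence of $V$ and $\omega$ under $\pi$.

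To prove (iii), we use $h\in\D_\Lambda$ and $w\in\D_{U\cup B}$ to expand
\begin{equation}\label{expand}
L_{b+\gamma}(h+w)=E+\sum_{y\in B}(b_y+\gamma_y)\nabla_yw+\omega\sum_{x\in U}b_x\nabla_xV+\sum_{x\in U}\gamma_x\big(\nabla_xh+\omega\nabla_xV\big).
\end{equation}
The sum over $B$ has flux norm $O(K^{-1/2})$, by Lemma \ref{flux} (i) and \eqref{omega}. The next term is $\omega$ times a function in $\D_W$ of size $O(1)$. By Lemma \ref{flux} (iii), its flux norm is also $O(K^{-1/2})$.

The last sum splits into $O(1)$ terms
\[
G_{x,z}\,\nabla_xh\;\tau_z\omega\qquad\text{and}\qquad G_{x,z}\,\nabla_xV\;\tau_z\omega\;\omega,
\]
where $x\in U$, $z\in\mathcal Z\cap(x-\Lambda)\subset Z$ and $G_{x,z}=\tau_z(g_{x-z}\rho)\in\D_W$. By \eqref{disj}, a term of the first kind is $\tau_z\omega=\omega_{B+z}$ times a function of size $O(1)$ which does not depend on the spins in $B+z$. Likewise, a term of the second kind with $z\ne0$ is $\omega$ times a function of size $O(1)$ which does not depend on the spins in $B$. By Lemma \ref{flux} (iii), all these terms have flux norm $O(K^{-1/2})$.

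There remain the terms of the second kind with $z=0$. For these we have $x\in\Lambda$, hence $\nabla_xV=-2V$. Since $\rho^2=\rho$ and $\chi_\Lambda^2=1$, they add up to
\[
-2\sum_{x\in\Lambda}g_x\,\rho\,V\omega^2=-\sum_{x\in\Lambda}J_x\,\frac{\rho}{\theta}\,\frac{\omega^2}{v}=-E\,\frac\rho\theta\,\frac{\omega^2}{v}.
\]
Together with the first term $E$ of \eqref{expand}, this gives
\[
E\Big(1-\frac\rho\theta\Big)+E\,\frac\rho\theta\Big(1-\frac{\omega^2}{v}\Big).
\]
As $E\in\D_\Lambda$, the first summand has flux norm at most $(2^M-1)\|E\|/N$ by Lemma \ref{marker} (ii). The second has flux norm $O(K^{-1/2})$ by Lemma \ref{flux} (iii) and \eqref{omega}.
\end{proof}
The bound on $\|w\|_1$ does not involve the marker. We can therefore make the marker as rare as we like at no cost in $L^1(\pi)$, and afterwards make the new residual as small as we like by choosing first $N$ and then $K$.

\subsection{Main Result: Translation invariant case}
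\begin{theorem}\label{thm1}
Let $d\ge1$, let $\bar c$ be translation invariant rates, and let $\eps>0$. Then there are translation invariant rates $c$ with $\|c-\bar c\|\le\eps$ such that:
\begin{enumerate}
\item[(a)] $c$ is well approximable. In particular, \eqref{MP} and all other conclusions of Proposition \ref{crit} hold.
\item[(b)] There is a harmonic function $h\in L^1(\pi)$ with $\pi(h)=0$ and $h\ne0$.
\end{enumerate}
For these rates, \eqref{Core} fails.
\end{theorem}
We first run the iteration, and then verify (b) and (a). The last assertion is part of Corollary \ref{cor1} below.

\begin{proof}
Put
\[
\alpha=\tfrac12\min\bar c_0,\qquad\beta=\max\bar c_0+\alpha,\qquad\eps_n=2^{-n}\min\{1,\alpha,\eps/2\},\qquad\delta_n=2^{-n}\eps_n/30 .
\]
Conditioning $\bar c_0$ on the spins in a large cube and translating, we obtain translation invariant finite range rates $c^0$ with $\|c^0-\bar c\|\le\eps/2$ and values in $[2\alpha,\beta-\alpha]$. Let $h_0=\omega_{B_0}$, with $|B_0|$ so large that $[L_{c^0}h_0]<\delta_1$. This is possible by Lemma \ref{flux} (i) and \eqref{omega}. Note that $\pi(h_0)=0$ and $\|h_0\|_1\ge\pi(h_0^2)\ge\frac13$.

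\medskip\noindent\textbf{Step 1: The iteration.} Suppose that $c^0,\dots,c^{n-1}$ and $h_{n-1}\in\D$ have been constructed, and that $E=L_{c^{n-1}}h_{n-1}$ satisfies $[E]<\delta_n$. Let $\Lambda$ be adapted, and set
\[
\kappa_n=2^{-n}\Big(1+\sum_{1\le j<n}\sigma_j(c^j)\Big)^{-1}.
\]
We apply Lemma \ref{step} in case (T), with $\delta_n$ and $\eps_n$ in place of $\delta$ and $\eps$. First choose $Q\supset\Lambda-\Lambda$ large, and then $N$ large, so that
\begin{equation}\label{choice}
|\Lambda|\Big(n\Big(\frac\beta{\alpha+\beta}\Big)^M+\frac{C_0(M,\alpha,\beta)}N\Big)\le\kappa_n,\qquad\frac{2^M\|E\|}{N}<\frac{\delta_{n+1}}2 .
\end{equation}
Finally choose $K$ with $CK^{-1/2}<\delta_{n+1}/2$. Denote the resulting perturbations by $\gamma^n$ and $w_n$, and put $c^n=c^{n-1}+\gamma^n$ and $h_n=h_{n-1}+w_n$. Then
\[
\|\gamma^n\|\le\eps_n,\qquad\|w_n\|_1\le2^{-n}/20,\qquad\pi(w_n)=0,\qquad[L_{c^n}h_n]<\delta_{n+1}.
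\]
Since $\sum_n\eps_n\le\alpha$, the $c^n$ are translation invariant finite range rates with values in $[\alpha,\beta]$. So the iteration continues.

\medskip\noindent\textbf{Step 2: The harmonic function.} The $c^n$ converge uniformly to translation invariant rates $c$ with values in $[\alpha,\beta]$ and $\|c-\bar c\|\le\eps$. The $h_n$ converge in $L^1(\pi)$ to a function $h$ with $\pi(h)=0$ and $\|h\|_1\ge\frac13-\frac1{20}>0$. For $f\in\D$ we have $L_{c^n}f\to L_cf$ uniformly. By \eqref{sym} and \eqref{pair},
\[
|\pi(h\,L_cf)|=\lim_{n\to\infty}|\pi(f\,L_{c^n}h_n)|\le\lim_{n\to\infty}\tfrac12\,\delta_{n+1}\tn f=0 .
\]
This proves (b).

\medskip\noindent\textbf{Step 3: Well-posedness.} Let $(\mu_t)_{t\le T}$ be a probability solution for the limit rates $c$. Since $\alpha\le c_y\le\beta$ for all $y$, Lemma \ref{marker} (iii) applies to all translates of all the markers used in Step 1. With Lemma \ref{step} (i) and \eqref{choice}, it gives
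\[
\sup_x\int_0^T\mu_t(|\gamma^j_x|)\,dt\le\kappa_j\qquad\text{for all }j\ge T .
\]
Hence, for $n\ge T$,
\[
\sigma_n(c^n)\,\sup_x\int_0^T\mu_t(|c_x-c^n_x|)\,dt\le\sigma_n(c^n)\sum_{j>n}\kappa_j\le2^{-n}.
\]
So \eqref{wa} holds with $b^n=c^n$, which proves (a).
\end{proof}

\subsection{Consequences}
\begin{kor}\label{cor1}
Let $c$ be well approximable, and let $h\ne0$ be harmonic with $\pi(h)=0$.
\begin{enumerate}
\item[(i)] The signed measure $h\pi$ annihilates $L_c\D$, but it is not invariant under $(P_t)$. The curve $\mu_t=(h-P_th)\pi$ is a nonzero signed solution of \eqref{FKE} with $\mu_0=0$.
\item[(ii)] For $\lambda>0$, the function
\[
h^\lambda=h-\lambda\int_0^\infty e^{-\lambda t}P_th\,dt
\]
is nonzero and satisfies $\pi\big(h^\lambda(\lambda-L_c)f\big)=0$ for all $f\in\D$. In particular, \eqref{Core} fails.
\item[(iii)] If $c$ is translation invariant, then the closure of $(\lambda-L_c)\D$ has infinite codimension in $C(X)$.
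\end{enumerate}
\end{kor}
\begin{proof}
(i) By \eqref{sg}, $P_th\to0$ in $L^1(\pi)$, so $h\pi$ is not invariant. The constant curve $h\pi$ solves \eqref{FKE} by \eqref{H}, and $(P_th)\pi$ solves it by \eqref{sg}.

(ii) By \eqref{sg}, $\int_0^\infty e^{-\lambda t}P_t(\lambda-L_c)f\,dt=f$. Using symmetry, we get
\[
\pi\big(h^\lambda(\lambda-L_c)f\big)=\pi\big(h(\lambda-L_c)f\big)-\lambda\pi(hf)=0 .
\]
If $h^\lambda=0$, then $h$ lies in the kernel of the generator of $(P_t)$ on $L^1(\pi)$, which contradicts (i). So $(\lambda-L_c)\D$ is not dense in $C(X)$, and the closure of $L_c$ is not a Markov generator.

(iii) Let $\mathcal N$ be the space of all $g\in L^1(\pi)$ which annihilate $(\lambda-L_c)\D$. It is nonzero and invariant under translations. Taking $f=1$ shows that its elements have mean zero. For $g\in\mathcal N$ and $f\in\D$, we have $\pi(f\,\tau_zg)\to0$ as $|z|\to\infty$, because $\pi$ is a product measure. If $\mathcal N$ were finite-dimensional, this would imply $\|g\|_1=\|\tau_zg\|_1\to0$, a contradiction.
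\end{proof}
A signed mixture of solutions of the martingale problem has marginals $\mu_0P_t$. So part (i) also says that the superposition principle fails for signed solutions.

\begin{rem}
The conclusion does not change if $\D$ is replaced by the domain $\{f\in C(X):\tn f<\infty\}$ used in \cite{Li}, because we saw in Section 2 that both domains give the same closure.

Among translation invariant rates with the uniform metric, \eqref{Core} holds on a dense $G_\delta$ set. Indeed, it holds for finite range rates, and for fixed $k$ and $m$ the condition $\inf_{u\in\D}\|(1-L_c)u-f_k\|<1/m$ is open in $c$. Thus the rates of Theorem \ref{thm1} form a set which is dense but meagre.
\end{rem}

\section{Failure of essential self-adjointness}
Let $c$ be well approximable and $1\le p<\infty$. We say that $L_c$ is \emph{$L^p$-unique} if $\D$ is a core for the generator of $(P_t)$ on $L^p(\pi)$. Equivalently, $(1-L_c)\D$ is dense in $L^p(\pi)$. For $p=2$ this is essential self-adjointness of $(L_c,\D)$. The following standard argument shows what uniqueness of probability solutions does imply.

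\begin{lem}\label{bounded}
Let $c$ be well approximable. Then $L_c$ is $L^1$-unique, and every harmonic function which is bounded from above or from below is constant.
\end{lem}
\begin{proof}
Suppose that $g\in L^\infty(\pi)$ annihilates $(1-L_c)\D$ and that $\|g\|_\infty\le1/e$. Then $\pi(g)=0$, and $(1+e^tg)\pi$ is a probability solution on $[0,1]$. Proposition \ref{crit} gives $eg=P_1g$. Since $P_1$ is a contraction, $g=0$.

For the second claim, an affine change reduces us to a harmonic $h\ge0$ with $\pi(h)=1$. The constant curve $h\pi$ is then a probability solution. Hence $h=P_th$ for all $t$, and $h=1$ by \eqref{sg}.
\end{proof}

\subsubsection*{Sensitivity after a step without marker}
In the proof of Theorem \ref{thm1}, the marker had to be rare compared with the inverse of a sensitivity for which we had no useful bound. As $w$ has height of order $\delta/\theta$, this gave no control of $h$ beyond $L^1(\pi)$. We now insert intermediate steps with $Q=\emptyset$. After such a step the residual is $O(K^{-1/2})$ and, by the next lemma, the sensitivity is $O(K^{1/2})$. The product of the two stays bounded as $K\to\infty$.

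We say that rates $b$ are \emph{carried by} a finite set $\Lambda$ if $b_x\in\D_\Lambda$ for all $x$, and $b_x=1$ for $x\notin\Lambda$.

\begin{lem}\label{sens}
Consider Lemma \ref{step} in case (L) with $Q=\emptyset$. Assume that $b$ is carried by $\Lambda$, that $f_1,\dots,f_n\in\D_\Lambda$, and that $\eps<\inf_{x,\eta}b_x(\eta)$. Then
\[
\sigma_n(b+\gamma)\le(4n+2)\,|\Lambda|\,K^{1/2}.
\]
\end{lem}
\begin{proof}
The rates $\tilde b=b+\gamma$ are $\tilde b_x=b_x+g_x\omega_B$ for $x\in\Lambda$, and $\tilde b_x=1$ otherwise. In particular, $L_{\tilde b}$ maps $\D_{\Lambda\cup B}$ into itself. So for $k\le n$ the function $u_t=P^{\tilde b}_tf_k$ belongs to $\D_{\Lambda\cup B}$, and $\|u_t\|\le1$. For $y\in B$ we have $\nabla_yu_0=0$ and
\[
\partial_t\nabla_yu_t(\eta)=L_{\tilde b}\nabla_yu_t(\eta)+\sum_{x\in\Lambda}g_x(\eta)\,\nabla_y\omega_B(\eta)\,(\nabla_xu_t)(\eta^y).
\]
Since $|g_x|\le\eps<1$, the sum is bounded by $4|\Lambda|K^{-1/2}$. Duhamel's formula gives $\|\nabla_yu_t\|\le4n|\Lambda|K^{-1/2}$ for $t\le n$. Sum this over the $K$ sites of $B$, and use $\|\nabla_xu_t\|\le2$ for $x\in\Lambda$.
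\end{proof}

\subsection{Main Result: Optimal integrability}
\begin{theorem}\label{thm2}
Let $d\ge1$ and $\eps>0$, and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing. Then there are well approximable rates $c$ with $\|c-1\|\le\eps$, and a harmonic function $h\ne0$ with $\pi(h)=0$ and
\[
\int\Phi(|h|)\,d\pi<\infty .
\]
\end{theorem}
Each round of the iteration now consists of two applications of Lemma \ref{step} in case (L). The first has no marker. The second has a marker whose probability is matched to Lemma \ref{sens}.

\begin{proof}
We choose numbers $\eps_n>0$ inductively, with $\eps_1=\min\{\eps,1\}/8$ and $\eps_{n+1}\le\eps_n/4$, and we put $\delta_n=2^{-n}\eps_n/30$. Round $n$ changes the rates by at most $2\eps_n$. So all rates below stay within $\frac83\eps_1=\min\{\eps,1\}/3$ of the constant $1$. We start from $c^0\equiv1$ and $h_0=\omega_{B_0}$, with $|B_0|$ so large that $[L_{c^0}h_0]<\delta_1$.

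At the beginning of round $n$ we are given $\eps_n$, rates $c^{n-1}$ carried by a finite set, and $h_{n-1}\in\D$ with $[L_{c^{n-1}}h_{n-1}]<\delta_n$.

\medskip\noindent\textbf{Step 1: The perturbation without marker.} Take an adapted set $\Lambda$ which carries $c^{n-1}$ and satisfies $f_1,\dots,f_n\in\D_\Lambda$. Apply Lemma \ref{step} in case (L) with $Q=\emptyset$, $\delta=\delta_n$ and $\eps=\eps_n$. For each $K$ this gives rates $\tilde c^{\,n}$ and a function $\tilde h_n=h_{n-1}+\tilde w_n$, with
\[
\|\tilde c^{\,n}-c^{n-1}\|\le\eps_n,\qquad\|\tilde w_n\|\le2^{-n}/20 .
\]
By Lemmas \ref{step} and \ref{sens}, there is $C_n\ge1$, independent of $K$, such that
\begin{equation}\label{match}
[L_{\tilde c^{\,n}}\tilde h_n]<C_nK^{-1/2},\qquad\sigma_n(\tilde c^{\,n})\le C_nK^{1/2}.
\end{equation}
Let $M_n\ge1$ be the integer for which $\theta_n=2^{-M_n}$ satisfies
\begin{equation}\label{theta}
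\frac{2^{-n-1}}{nC_nK^{1/2}}<\theta_n\le\frac{2^{-n}}{nC_nK^{1/2}},
\end{equation}
and put $D_n=3n\,2^nC_n^2/\eps_n$. The number $D_n$ does not depend on $K$, whereas $\theta_n\to0$ as $K\to\infty$. We fix $K$ so large that
\begin{equation}\label{small}
\theta_nD_n\le2^{-n}/20,\qquad\theta_n\,\Phi(2+D_1+\dots+D_n)\le2^{-n}.
\end{equation}
Then we set $\eps_{n+1}=\min\{\eps_n/4,\ \theta_n/3\}$.

\medskip\noindent\textbf{Step 2: The perturbation with marker.} Apply Lemma \ref{step} in case (L) to $\tilde c^{\,n}$ and $\tilde h_n$, with $\delta=C_nK^{-1/2}$ and $\eps=\eps_n$. Use an adapted set $\Lambda'$ which carries $\tilde c^{\,n}$, and any set $Q\ni0$ with $M_n$ elements. Choose $N$ so large that
\begin{equation}\label{N}
\frac{C_0(M_n,1-\theta_n,1+\theta_n)}N\le\theta_n,\qquad\frac{2^{M_n}\|L_{\tilde c^{\,n}}\tilde h_n\|}N<\frac{\delta_{n+1}}2 .
\end{equation}
Then choose the size of the new block so large that the last term in Lemma \ref{step} (iii) is less than $\delta_{n+1}/2$. Denote the marker by $\rho_n$ and its set of sites by $A^{(n)}$. We obtain rates $c^n$ carried by a finite set, and $h_n=\tilde h_n+w_n$, with $[L_{c^n}h_n]<\delta_{n+1}$. Moreover,
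\begin{equation}\label{round}
|c^n_x-\tilde c^{\,n}_x|\le\eps_n\rho_n,\qquad c^n_y=1\ \text{ for }y\in A^{(n)},\qquad|w_n|\le\frac{3C_nK^{-1/2}}{2\eps_n\theta_n}\,\rho_n\le D_n\rho_n,
\end{equation}
where the last inequality uses \eqref{theta}. This completes round $n$.

\medskip\noindent\textbf{Step 3: The harmonic function.} The $c^n$ converge uniformly to rates $c$ with $\|c-1\|\le\eps$. By \eqref{small} and \eqref{round}, the series
\[
h=h_0+\sum_{n\ge1}(\tilde w_n+w_n)
\]
converges absolutely in $L^1(\pi)$, and $\|h\|_1\ge\frac13-\frac1{10}>0$. All its terms have mean zero. Exactly as in Step 2 of the proof of Theorem \ref{thm1}, $h$ is harmonic.

Since $\pi(\rho_n)=\theta_n\le2^{-n}$, almost surely only finitely many $\rho_n$ are nonzero. If none is, then $|h|\le2$. If $n$ is the largest index with $\rho_n=1$, then $|h|\le2+D_1+\dots+D_n$. Therefore, by \eqref{small},
\[
\int\Phi(|h|)\,d\pi\le\Phi(2)+\sum_{n\ge1}\theta_n\,\Phi(2+D_1+\dots+D_n)\le\Phi(2)+1 .
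\]

\medskip\noindent\textbf{Step 4: Well-posedness.} We have
\[
\|c-c^n\|\le2\sum_{j>n}\eps_j\le\tfrac83\,\eps_{n+1}\le\theta_n .
\]
So by \eqref{round} the limit rates satisfy $1-\theta_n\le c_y\le1+\theta_n$ for $y\in A^{(n)}$. Let $(\mu_t)_{t\le T}$ be a probability solution for $c$, and let $n\ge T$. Since $M_n\theta_n\le\frac12$, we have $(1+\theta_n)^{M_n}\le2$. Lemma \ref{marker} (iii) and \eqref{N} then give
\[
\int_0^T\mu_t(\rho_n)\,dt\le n\,\theta_n(1+\theta_n)^{M_n}+\theta_n\le3n\theta_n .
\]
As $|c_x-\tilde c^{\,n}_x|\le\rho_n+\theta_n$, we conclude from \eqref{match} and \eqref{theta} that
\[
\sigma_n(\tilde c^{\,n})\,\sup_x\int_0^T\mu_t\big(|c_x-\tilde c^{\,n}_x|\big)\,dt\le C_nK^{1/2}\cdot4n\theta_n\le4\cdot2^{-n}.
\]
Hence \eqref{wa} holds with $b^n=\tilde c^{\,n}$.
\end{proof}

\begin{kor}
For every $d\ge1$ and $\eps>0$ there are rates $c$ with $\|c-1\|\le\eps$ such that \eqref{MP} holds and, for $1\le p<\infty$, the operator $L_c$ is $L^p$-unique if and only if $p=1$. In particular, $(L_c,\D)$ is not essentially self-adjoint in $L^2(\pi)$.
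\end{kor}
\begin{proof}
Apply Theorem \ref{thm2} with $\Phi(s)=e^s$. Then $h\in L^q(\pi)$ for all $q<\infty$, and the same holds for the function $h^1$ of Corollary \ref{cor1} (ii). So $(1-L_c)\D$ is not dense in $L^p(\pi)$ for any $p\in(1,\infty)$. The case $p=1$ is Lemma \ref{bounded}.
\end{proof}

\begin{rem}
We do not know whether the rates in Theorem \ref{thm2} can be chosen translation invariant. The proof does not give this, for two reasons. Case (T) requires a marker with $Q\supset\Lambda-\Lambda$, which is far rarer than \eqref{theta} allows. In addition, translates of the perturbation act on the block $B$ itself, so the proof of Lemma \ref{sens} no longer applies.
\end{rem}

\end{document}
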